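\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm,a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\uU}{\underline U}
\newcommand{\ome}{\omega_{\rm e}}
\newcommand{\omp}{\omega_{\rm p}}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\dd}{\,{\rm d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Convexity of spectral curves and linear asymptotic stability]{Convexity of spectral curves and linear asymptotic stability of periodic waves of generalized Korteweg--de Vries equations}
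\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the spectral curves of a spectrally stable periodic wave of a generalized Korteweg--de Vries equation have nonzero curvature away from the origin, for any smooth nonlinearity and any amplitude. It follows that the linearized dynamics decays in the space-modulated sense if and only if the wave is spectrally stable and its three group velocities at the origin are distinct. The rate is then exactly $|t|^{-1/3}$. In particular, the spectral assumption under which Rodrigues obtained linear asymptotic stability and modulation behavior holds for every cnoidal wave. For the Korteweg--de Vries equation we also extend the dispersive estimate to all finite-gap solutions.
\end{abstract}

\maketitle

\section{Introduction}

The decay of the dynamics linearized about a periodic wave of a dispersive equation depends on the curvature of its spectral curves. For cnoidal waves of the Korteweg--de Vries equation (KdV), Rodrigues \cite{R} derived decay and a detailed large-time description from an assumption on this curvature. He supported the assumption numerically and left its proof open. We show that nonzero curvature away from the origin is a consequence of spectral stability, and that this implication does not require integrability.

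\subsection{Preliminary observations}

Let $f$ be smooth and consider
\begin{equation}\label{gKdV}
U_t+f(U)_x+U_{xxx}=0 .
\end{equation}
KdV corresponds to $f(U)=U^2/2$. A periodic wave is a solution $\uU(x-ct)$ with $\uU$ periodic and nonconstant. After a translation and a scaling, which multiplies $f$ by a constant, the profile is even, has minimal period one and satisfies $\uU'>0$ on $(0,\frac12)$. In the frame of the wave the linearized equation is $W_t=LW$, where
\[
L=\partial_xH,\qquad H=-\partial_x^2+\rho,\qquad \rho=c-f'(\uU).
\]
Note that $H\uU'=0$. We write $S(t)$ for the solution operator, and $L_\xi$ for $L$ acting on functions such that $\phi(x+1)=e^{i\xi}\phi(x)$. The spectrum of $L$ on $L^2(\R)$ is the union of the curves described by the eigenvalues of $L_\xi$, $\xi\in\R$. The wave is \emph{spectrally stable} if this spectrum lies in $i\R$.

Two conditions on the derivatives of spectral curves with respect to $\xi$ are used in \cite{R}.
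\begin{itemize}
\item[(A$_0$)] The second and third derivatives have no common zero.
\item[(A)] The second derivatives are nonzero away from the spectral point $0$, and the third derivatives are nonzero at that point.
\end{itemize}
Audiard, Rodrigues and Sun \cite{ARS} call a wave of \eqref{gKdV} \emph{dispersively spectrally stable} if it is spectrally stable, (A) holds, all nonzero eigenvalues of all $L_\xi$ are simple, and the eigenvalue $0$ occurs only for $\xi\in2\pi\Z$, with multiplicity three and with three curves of distinct slopes. They prove that this property implies linear asymptotic stability, and they verify it for waves of small amplitude with positive Benjamin--Feir index. To our knowledge these are the only periodic waves for which the dispersive estimate has been established unconditionally.

At the nonlinear level, Bukieda and de Rijk \cite{BdR} have recently proved bounded space-modulated stability of cnoidal waves, a statement that involves no decay. Inverse scattering gives large-time asymptotics, sector by sector, for rapidly decaying perturbations of finite-gap solutions of KdV \cite{MT}.

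\subsection{Convexity of spectral curves}

Our main result assumes only spectral stability. As in \cite{R}, the indices e and p refer to the unbounded curve and to the loop.

\begin{theorem}[Convexity]\label{th:convex}
Consider any spectrally stable periodic wave of \eqref{gKdV}. There exist real functions $\ome$ on $[0,\infty)$ and $\omp$ on $[0,2\pi]$, analytic up to the end points, with $\ome(0)=\omp(0)=\omp(2\pi)=0$, such that the following holds.
\begin{enumerate}
\item The nonzero eigenvalues of $L_\xi$ are algebraically simple. They are the numbers $\pm i\ome(\zeta)$, $\zeta>0$, and $\pm i\omp(\zeta)$, $0<\zeta<2\pi$, where $\zeta\in\pm\xi+2\pi\Z$.
\item One has $\ome''>0$ on $(0,\infty)$ and $\omp''>0$ on $(0,2\pi)$.
\item The eigenvalue $0$ occurs only for $\xi\in2\pi\Z$ and has multiplicity three. The three curves through it are analytic and, after division by $i$, have slopes
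\[
\omp'(0)<0<\omp'(2\pi)\le\ome'(0).
\]
A curve whose slope differs from the other two has, at the origin, zero second derivative and nonzero third derivative. If $\omp'(2\pi)=\ome'(0)$, the two tangent curves have opposite nonzero second derivatives there.
\end{enumerate}
In particular {\rm(A$_0$)} holds, and the wave is dispersively spectrally stable if and only if the three slopes are distinct.
\end{theorem}

The slopes are, up to sign, the characteristic velocities of the Whitham system in the frame of the wave \cite{BNR}. Their distinctness is thus a strict hyperbolicity condition. When it holds, convexity gives the third derivatives the signs $+,-,+$. This accounts for the orientation of the three Airy tails observed in \cite[Figure~1]{R}.

\subsection{Asymptotic stability}

Following \cite{R}, we measure perturbations with
\[
N_X(W)=\inf_{W=V+\psi\uU'}\ \|V\|_X+\|\psi'\|_X .
\]
With $\cS$ the Schwartz space, set
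\[
D(t)=\sup\big\{N_{L^\infty}(S(t)W)\ :\ W\in\cS,\ N_{L^1\cap H^1}(W)\le1\big\}.
\]

\begin{theorem}[Asymptotic linear stability]\label{th:decay}
For any periodic wave of \eqref{gKdV}, the following are equivalent.
\begin{enumerate}
\item[(i)] The wave is spectrally stable and the three slopes at the origin are distinct.
\item[(ii)] The wave is dispersively spectrally stable.
\item[(iii)] There exists $C$ such that, for all $t\in\R$ and all $W$ with $N_{L^1\cap H^1}(W)<\infty$,
\[
N_{L^\infty}(S(t)W)\le C\,(1+|t|)^{-1/3}\,N_{L^1\cap H^1}(W).
\]
\item[(iv)] $\liminf_{|t|\to\infty}D(t)=0$.
\end{enumerate}
Moreover $\liminf_{|t|\to\infty}|t|^{1/3}D(t)>0$ for every wave.
\end{theorem}

The implication (ii)$\Rightarrow$(iii) is \cite[Theorem~1.2]{ARS}. We prove (i)$\Rightarrow$(ii), the converse (iv)$\Rightarrow$(i) and the lower bound. The last two show that neither the hypothesis (i) nor the rate can be improved.

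\subsection{Slow modulation behavior}

For KdV no hypothesis is left.

\begin{corollary}[Cnoidal waves]\label{cor}
Every cnoidal wave is dispersively spectrally stable. In particular it satisfies {\rm(A)}.
\end{corollary}

The spectral assumptions of \cite[Theorems~1.2--1.6]{R} therefore always hold. For instance, near every cnoidal wave and for $|t|\ge1$, the function $S(t)W$ is given by a linearized modulation of phase, wavenumber, mass and momentum, up to a uniform error $C|t|^{-1/2}N_{L^1}(W)$.

\subsection{Finite-gap backgrounds}

For KdV the estimate extends beyond traveling waves. Let $U$ be a smooth real finite-gap solution, not necessarily periodic. The operator $-\partial_x^2-U/6$ then has spectrum
\[
\Sigma=[E_0,E_1]\cup\dots\cup[E_{2g},\infty),\qquad E_0<\dots<E_{2g},
\]
and Dirichlet eigenvalues $m_j(t,x)\in[E_{2j-1},E_{2j}]$. Set
\[
F(E,t,x)=\prod_{j=1}^g(E-m_j(t,x)),\qquad T_j(t,x)=\partial_xF(E_j,t,x),\quad 0\le j\le 2g .
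\]
The $T_j$ solve the linearized equation and span the infinitesimal shifts of the $g$ phases of $U$. When $g=1$ they are constant multiples of $U_x$. We define
\[
N^t_X(W)=\inf_{W=V+\sum_j\psi_jT_j(t,\cdot)}\ \|V\|_X+\sum_j\|\psi_j'\|_X .
\]

\begin{theorem}[Finite-gap backgrounds]\label{th:gap}
For any such $U$ there exists $C$ such that the solution of $W_t+(UW)_x+W_{xxx}=0$ with initial datum $W_0$ satisfies
\[
N^t_{L^\infty}(W(t))\le C\,|t|^{-1/3}\,N^0_{L^1}(W_0),\qquad t\neq0,
\]
whenever the right-hand side is finite.
\end{theorem}

The proof expands solutions in squared eigenfunctions, as Sachs \cite{Sa} did for decaying backgrounds. Here curvature comes from a classical count of zeros of Abelian differentials, used in the Whitham theory of KdV \cite{Le} and in \cite{MT}. That count has no direct analogue for general $f$.

\subsection{Perspectives}

All our results are linear, and the constants depend on the background. We do not treat backgrounds with infinitely many gaps. It would also be interesting to know what remains of Theorem~\ref{th:convex} for systems, since our proof uses that a single Floquet multiplier lies outside the unit circle in the unstable half-plane.

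\subsection{Structure of the paper}

Section~\ref{s:prep} collects facts on Floquet multipliers. Theorem~\ref{th:convex} is proved in Section~\ref{s:convex}, Theorem~\ref{th:decay} in Section~\ref{s:estimates}, and Theorem~\ref{th:gap} and Corollary~\ref{cor} in Section~\ref{s:gap}.

The main step is to locate the Riesz measure of the top spatial Lyapunov exponent. A Krein signature count bounds its mass on the imaginary axis from below, and a rotation number does the same on the negative real axis. Jensen's formula shows that there is no room for further mass. Convexity then follows from the maximum principle.

Several ingredients are borrowed. The use of subharmonicity and rotation numbers comes from the theory of Schr\"odinger operators \cite{CS,JM}; see \cite{BDFY} for recent convexity and dispersive results in that setting. The support of our measure is an absolute spectrum in the sense of \cite{SS}. The signature count is of the type used in \cite{HK}. Reducing a third-order equation by one Floquet solution goes back to McKean \cite{McK}; see also \cite{BK}. The symmetries of the monodromy are exploited in \cite{BJ,BHM}. Finally, we were guided by an analogy with Harnack curves, whose amoebas have no boundary inflection points \cite{Mi}.

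\section{Spectral preparation}\label{s:prep}

\subsection{Floquet multipliers}

We work with the transposed eigenvalue problem
\begin{equation}\label{ode}
u'''-\rho u'=\lambda u .
\end{equation}
Its solutions satisfy $Hu'=-\lambda u$, hence $Lu'=-\lambda u'$. For $\lambda\ne0$ every solution of $L\phi=-\lambda\phi$ arises in this way. Let $M(\lambda)$ be the matrix sending $Y(0)$ to $Y(1)$, where $Y=(u,u',u'')$. It is entire, is real for real $\lambda$, and has determinant one. Its eigenvalues are the \emph{multipliers}. Since $\rho$ is even,
\begin{equation}\label{sym}
M(-\lambda)=\sigma M(\lambda)^{-1}\sigma,\qquad \sigma=\operatorname{diag}(1,-1,1).
\end{equation}
Thus, with $a=\operatorname{tr}M$,
\[
P(\lambda,\mu):=\det(\mu-M(\lambda))=\mu^3-a(\lambda)\mu^2+a(-\lambda)\mu-1 ,
\]
and for $\lambda\in i\R$ the set of multipliers is invariant under $\mu\mapsto1/\bar\mu$. The number $-\lambda$ is an eigenvalue of $L_\xi$ exactly when $P(\lambda,e^{i\xi})=0$, and its algebraic multiplicity is the order of this zero in $\lambda$ \cite{Ga}.

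At $\lambda=0$ the functions $1$ and $\uU$ are periodic solutions, so $I-M(0)$ has rank at most one. Hence $P(\lambda,1)=O(\lambda^2)$. Since $P(\cdot,1)$ is odd, we get
\begin{equation}\label{origin}
P(0,\mu)=(\mu-1)^3,\qquad P(\lambda,1)=O(\lambda^3).
\end{equation}

We need two Wronskian identities. If $u$ solves \eqref{ode} and $Hb=0$, then
\begin{equation}\label{wr}
(bu''-b'u')'=\lambda\,bu .
\end{equation}
More generally, if $Lz=\lambda_0z$, then
\begin{equation}\label{bracket}
[u,z]:=u''z-u'z'+u(z''-\rho z)\qquad\text{satisfies}\qquad[u,z]'=(\lambda-\lambda_0)\,uz .
\end{equation}
Let $\mu(\lambda)$ be a simple multiplier, with Floquet solution $u$, and let $z$ have multiplier $1/\mu(\lambda_0)$. Integrating \eqref{bracket} over a period and letting $\lambda\to\lambda_0$ gives, at $\lambda_0$,
\begin{equation}\label{deriv}
\int_0^1uz=\frac{\mu'}{\mu}\,[u,z].
\end{equation}

Finally, let $\gamma(\lambda)$ be the logarithm of the spectral radius of $M(\lambda)$. It is continuous and nonnegative, with $\gamma(0)=0$ and $\gamma(\bar\lambda)=\gamma(\lambda)$. It is subharmonic, being the decreasing limit of $2^{-n}\log\|M^{2^n}\|$. We denote by $\nu=\frac1{2\pi}\Delta\gamma$ its Riesz measure. Since $\gamma$ is finite, $\nu$ has no atoms.

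\subsection{Large-eigenvalue expansions}\label{s:large}

If $\lambda=k^3$, the vector $(u,u'/k,u''/k^2)$ solves a system with matrix $k\mathsf C+O(1/k)$, where $\mathsf C$ is a cyclic permutation matrix. As $\mathsf C$ is normal, an energy estimate yields, with the principal cube root,
\begin{equation}\label{growth}
\gamma(\lambda)\le\Re\lambda^{1/3}+C|\lambda|^{-1/3},\qquad|\lambda|\ge1 .
\end{equation}

Now let $k>0$ be large. Write this vector as $(y,\eta)\in\R\times\R^2$ in a suitably oriented orthonormal basis whose first element is $(1,1,1)/\sqrt3$. With $\mathsf R$ the rotation by $\pi/2$, and up to $O(1/k)$ errors in the coefficients, the system reads
\[
y'=ky,\qquad \eta'=k\big(-\tfrac12+\tfrac{\sqrt3}2\mathsf R\big)\eta .
\]
The cone $|\eta|\le y/2$ is forward invariant and $y$ increases in it. By Brouwer's theorem it contains a Floquet solution $(y_1,\eta_1)$, whose multiplier is larger than one. Nonzero vectors of the cone have $u,u',u''>0$, because $\frac1{\sqrt3}>\frac12\sqrt{2/3}$. The coordinate $\tilde\eta=\eta-y\,\eta_1/y_1$ on the quotient by this solution satisfies a closed periodic system
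\begin{equation}\label{quotient}
\tilde\eta'=\Big(-\tfrac k2+\tfrac{\sqrt3}2k\,\mathsf R+O(1/k)\Big)\tilde\eta .
\end{equation}
So the other two multipliers have modulus less than one, and they are nonreal when $\sqrt3k/2\in\frac\pi2+\pi\Z$. In particular the discriminant of $P(\lambda,\cdot)$ is not identically zero. Its zeros form a discrete set $\cZ$.

\subsection{First consequences of spectral stability}

From here to the end of Section~\ref{s:convex} the wave is spectrally stable. Then no multiplier is unimodular when $\Re\lambda\ne0$. By Subsection~\ref{s:large} and continuity, exactly one multiplier $\mu_1(\lambda)$ lies outside the unit circle when $\Re\lambda>0$. It is simple and analytic, and $\mu_1>1$ on $(0,\infty)$. Write $\mu_1=e^\theta$, with $\theta$ real on $(0,\infty)$. Then $\Re\theta=\gamma>0$, so the Schwarz--Pick lemma for the right half-plane gives
\begin{equation}\label{pick}
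\lambda\,\theta'(\lambda)\le\theta(\lambda)<\sinh\theta(\lambda),\qquad\lambda>0 .
\end{equation}

\begin{lemma}\label{l:local}
Near any real zero $(\tau_0,\xi_0)$, the function $P(i\tau,e^{i\xi})$ equals $\prod_{j=1}^m(\tau-\tau_j(\xi))$ up to a nonvanishing analytic factor, with real analytic $\tau_j$ such that $\tau_j(\xi_0)=\tau_0$. The orders of vanishing of the $\tau_j-\tau_0$ at $\xi_0$ add up to the multiplicity of the multiplier $e^{i\xi_0}$.
\end{lemma}

\begin{proof}
By Weierstrass preparation the roots in $\tau$ are given by Puiseux series. All their determinations are real for real $\xi$ on both sides of $\xi_0$. As in Rellich's theorem, this excludes fractional powers. Setting $\tau=\tau_0$ gives the last claim.
\end{proof}

At a simple unimodular multiplier we thus have $m=1$. The multiplier is then locally $e^{i\xi(\tau)}$, with $\lambda=i\tau$, where $\xi(\cdot)$ is real analytic and $\xi'\neq0$. Moreover
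\begin{equation}\label{CR}
\log|\mu(i\tau+\varepsilon)|=\varepsilon\,\xi'(\tau)+O(\varepsilon^2).
\end{equation}
At the origin, \eqref{origin} forces $m=3$, with three nonzero slopes. So near $\lambda=0$ the three multipliers are also of the form $e^{i\xi_j(\tau)}$, with $\xi_j$ real analytic, $\xi_j(0)=0$ and $\xi_j'(0)\ne0$.

Let $\mathcal I$ be the set of $\tau>0$ such that $M(i\tau)$ has three distinct unimodular eigenvalues. It is open and contains all small $\tau>0$. By \eqref{CR} we may label the multipliers on $\mathcal I$ so that
\[
\xi_1'>0>\xi_2'\ge\xi_3' .
\]
The derivative of $\gamma$ with respect to $\Re\lambda$ jumps from $\xi_3'$ to $\xi_1'$ across $i\mathcal I$. Hence
\begin{equation}\label{density}
\dd\nu=\frac{\xi_1'(\tau)-\xi_3'(\tau)}{2\pi}\dd\tau\qquad\text{on }i\mathcal I .
\end{equation}

\section{Convexity of spectral curves}\label{s:convex}

\subsection{Mass on the imaginary axis}

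Set $h(\phi,\tilde\phi)=\int_0^1\phi'\overline{\tilde\phi'}+\rho\,\phi\overline{\tilde\phi}$. For $\lambda=i\tau$, the Hermitian form
\[
J(u)=\tau|u|^2-2\Im(u''\bar u')=i\,[u,\bar u']
\]
is constant along solutions of \eqref{ode}. For $\tau>0$ it has two positive squares and one negative square. If $u$ is the Floquet solution of a simple multiplier $e^{i\xi(\tau)}$, then \eqref{deriv} and $Hu'=-i\tau u$ give
\begin{equation}\label{krein}
\int_0^1\bar u\,u'=i\,\xi'(\tau)J(u),\qquad h(u',u')=-\tau\,\xi'(\tau)J(u).
\end{equation}

\begin{lemma}\label{l:imag}
One has $\nu(i\mathcal I)\ge1$.
\end{lemma}

\begin{proof}
The periodic eigenfunction $\uU'$ of $H$ has two zeros per period, so $0$ is the second or third periodic eigenvalue of $H$. By the theory of Hill's equation \cite{Ea}, for $0<\xi<2\pi$ the form $h$ is nondegenerate, with exactly two negative squares, on $\{\phi\in H^1(0,1):\phi(1)=e^{i\xi}\phi(0)\}$. On this space $iL_\xi^{-1}=iH^{-1}\partial_x^{-1}$ is bounded, injective and $h$-symmetric. By Pontryagin's invariant subspace theorem \cite{Po} it has an invariant plane on which $h\le0$.

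Discard the countably many $\xi$ for which $e^{i\xi}$ is a multiplier at a point of $\cZ$. Every eigenvalue $-i\tau$ of $L_\xi$ is then geometrically simple. The corresponding $u$ is $J$-orthogonal to the other two Floquet solutions, so $J(u)\neq0$. By \eqref{krein} the energy $h(u',u')$ is nonzero, which excludes Jordan chains. Hence $L_\xi$ has at least two eigenvalues of negative energy. We integrate in $\xi$, change variables along the spectral curves and use the symmetry $(\tau,\xi)\mapsto(-\tau,-\xi)$. This gives
\begin{equation}\label{area}
2\pi\le\int_0^\infty\sum|\xi'(\tau)|\dd\tau ,
\end{equation}
where the sum is over the unimodular multipliers of negative energy.

Let $\tau>0$ and $i\tau\notin\cZ$. If $\tau\notin\mathcal I$, two multipliers are off the unit circle. Their eigenvectors are $J$-isotropic and span a plane of signature $(1,1)$, so $J>0$ on the third eigenvector. Also $\xi'<0$ by \eqref{CR}, since one multiplier is already outside the circle. By \eqref{krein} the sum is empty. If $\tau\in\mathcal I$, the three eigenvectors are $J$-orthogonal, so $J>0$ on at least one of those labelled $2$ and $3$. That one has positive energy, and the sum is at most $\xi_1'-\xi_3'$. We conclude with \eqref{density} and \eqref{area}.
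\end{proof}

\subsection{Mass on the real axis}

For $\lambda>0$ let $u_\lambda$ be a real Floquet solution with multiplier $\mu_1$, and let $Y_\lambda=(u_\lambda,u_\lambda',u_\lambda'')$. We choose it continuous in $\lambda$, with $|Y_\lambda(0)|=1$, and positive for large $\lambda$.

\begin{lemma}\label{l:turning}
For all $\lambda>0$ one has $u_\lambda'>0$ on $\frac12\Z$. Moreover $\int_0^{1/2}\uU'u_\lambda>0$, and $Y_\lambda(x)$ is never a negative multiple of $e_1=(1,0,0)$.
\end{lemma}

\begin{proof}
The first claim holds for large $\lambda$, so it is enough to show that $u'=u_\lambda'$ cannot vanish at a point of $\frac12\Z$. Since $\rho$ is even about each of these points, the argument is the same for all of them. Assume that $u'(0)=0$, so that $u'(1)=0$ too.

The function $z(x)=u'(1-x)$ solves $Lz=\lambda z$ and has multiplier $1/\mu_1$. Evaluating at $x=0$ gives
\[
[u,z]=\lambda\mu_1u(0)^2 .
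\]
The linear form $[\,\cdot\,,z]$ is a left eigenvector of the monodromy for the simple eigenvalue $\mu_1$. Hence $[u,z]\neq0$ and $u(0)\ne0$. From $Hu'=-\lambda u$ and \eqref{deriv},
\[
h(z,z)=h(u',u')=-\lambda\mu_1u(0)^2\sinh\theta,\qquad h(u',z)=-\lambda^2\theta'\mu_1u(0)^2 .
\]
By \eqref{pick}, the function $\phi=u'-z$ satisfies
\[
h(\phi,\phi)=-2\lambda\mu_1u(0)^2\,(\sinh\theta-\lambda\theta')<0 .
\]
But $\phi$ vanishes at $0$, $\frac12$ and $1$. On each half-period $|\uU'|$ is the Dirichlet ground state of $H$, with eigenvalue $0$. So $h(\phi,\phi)\ge0$, a contradiction.

Let $x_-<x_+$ be consecutive points of $\frac12\Z$. On $[x_-,x_+]$ set $b=|\uU'|$ and $w=bu''-b'u'$. The first claim gives $w(x_-)<0<w(x_+)$, so $\int_{x_-}^{x_+}bu>0$ by \eqref{wr}. Suppose now that $u(x_0)<0$ and $u'(x_0)=u''(x_0)=0$, where necessarily $x_0$ is interior to such an interval. We have $w'=\lambda bu$ and $(u'/b)'=w/b^2$. Hence $w$, $u'$ and $u$ all stay negative on $(x_0,x_+)$. This contradicts $u'(x_+)>0$.
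\end{proof}

\begin{lemma}\label{l:real}
As $s\to\infty$, one has $\nu((-s,0))\ge\frac{\sqrt3}{2\pi}s^{1/3}-2-O(s^{-1/3})$.
\end{lemma}

\begin{proof}
The unit sphere without $-e_1$ is contractible. So for $Y\in\mathcal O:=\R^3\setminus(-\infty,0]e_1$ we may choose linear surjections $\pi_Y:\R^3\to\R^2$ with kernel $\R Y$, depending continuously on $Y/|Y|$.

Call \emph{admissible} a real Floquet solution of \eqref{ode}, with $\lambda\ge0$, whose multiplier is positive and whose vector $Y(x)$ stays in $\mathcal O$. In the coordinates $\pi_{Y(x)}$, the flow on the quotient by this solution is a path $B(x)\in GL_2^+(\R)$ with $B(0)=I$ and $B(x+1)=B(x)B(1)$. Its rotation number
\[
r=\lim_{x\to\infty}x^{-1}\arg\big(B(x)v\big),\qquad v\ne0,
\]
depends continuously on $\lambda$ and on the admissible solution. The two remaining multipliers are the eigenvalues of $B(1)$, and their arguments are $\pm r$ modulo $2\pi$. Suppose that $\pi_Y$ is replaced by another such family, defined on a contractible set of directions containing those of $Y(x)$. The change of coordinates is then a null-homotopic loop in $GL_2(\R)$, so $|r|$ is unchanged.

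By Lemma~\ref{l:turning} each $u_\lambda$ is admissible. Let $r(\lambda)$ be its rotation number. The coordinates of \eqref{quotient}, defined on a convex cone, give
\begin{equation}\label{rinf}
|r(\lambda)|=\tfrac{\sqrt3}2\lambda^{1/3}+O(\lambda^{-1/3}),\qquad\lambda\to\infty .
\end{equation}

Let $u_0$ be a limit point of $u_\lambda$ as $\lambda\to0$. It is a nonzero periodic solution for $\lambda=0$. It is not a negative constant, since $\int_0^{1/2}\uU'u_0\ge0$. When $\lambda=0$, a solution with $u'=u''=0$ at one point is constant. Hence $(1-\kappa)u_0+\kappa$ is admissible for $0\le\kappa\le1$. Its rotation number lies in $2\pi\Z$ by \eqref{origin}, so it does not depend on $\kappa$. For $\kappa=1$ the quotient flow is that of $H\phi=0$ on $(\phi,\phi')=(u',u'')$, and the solution $\uU'$ makes one turn per period. Therefore
\begin{equation}\label{rzero}
|r(\lambda)|\to2\pi,\qquad\lambda\to0 .
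\end{equation}

On an interval of $(0,\infty)\setminus\cZ$ where the remaining multipliers are real, $r$ is constant. On an interval where they are nonreal, they equal $e^{-\theta/2\pm ir}$, and $r$ extends analytically to a complex neighborhood. There, by \eqref{sym},
\begin{equation}\label{cut}
\gamma(-\lambda)=\tfrac12\Re\theta(\lambda)+|\Im r(\lambda)| .
\end{equation}
So $\nu$ has density $|r'|/\pi$ on the opposite interval. As $r$ is continuous and $\cZ$ is discrete, $\pi\,\nu((-s,0))$ is at least the variation of $r$ on $(0,s)$. We conclude with \eqref{rinf} and \eqref{rzero}.
\end{proof}

\subsection{The line and the loop}

\begin{proposition}\label{p:mass}
One has $\nu(i\mathcal I)=1$, and $\nu$ is concentrated on $(-\infty,0)\cup i\mathcal I\cup(-i\mathcal I)$.
\end{proposition}

\begin{proof}
Let $n(s)$ be the mass of the disc $|\lambda|\le s$, and $n_0(s)$ the mass of this disc without $(-\infty,0)$. By Jensen's formula and \eqref{growth}, for $R\ge1$,
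\[
\int_0^R\frac{n(s)}s\dd s=\frac1{2\pi}\int_{-\pi}^\pi\gamma(Re^{i\alpha})\dd\alpha\le\frac{3\sqrt3}{2\pi}R^{1/3}+C .
\]
When we insert Lemma~\ref{l:real}, the terms in $R^{1/3}$ cancel. We are left with
\[
\int_1^R\frac{n_0(s)-2}{s}\dd s\le C .
\]
Since $n_0$ is nondecreasing, $n_0\le2$. By Lemma~\ref{l:imag} and symmetry, each of the sets $\pm i\mathcal I$ already carries mass at least one.
\end{proof}

Let $\cQ$ be the open first quadrant, and order the multipliers there so that $|\mu_1|>|\mu_2|\ge|\mu_3|$. By \eqref{sym},
\[
\delta(\lambda):=\log|\mu_2/\mu_3|=2\gamma(-\lambda)-\gamma(\lambda).
\]
This function is nonnegative, is harmonic on $\cQ$ by Proposition~\ref{p:mass}, and is not identically zero by \eqref{cut}. Hence
\begin{equation}\label{delta}
\delta>0\quad\text{on }\cQ .
\end{equation}
By symmetry the three moduli are distinct in every open quadrant. As $\delta$ vanishes on $i\mathcal I$, Hopf's lemma and \eqref{CR} give $\xi_2'>\xi_3'$ on $\mathcal I$.

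Let $(0,\tau_*)$ be the first component of $\mathcal I$. It is bounded. Otherwise $\gamma$ would be a positive harmonic function on the right half-plane with zero boundary values, hence a multiple of $\Re\lambda$, contrary to \eqref{growth}. The $\xi_j$, normalized by $\xi_j(0)=0$, are analytic on $[0,\tau_*)$. By \eqref{density} and Proposition~\ref{p:mass}, their limits at $\tau_*$ satisfy
\[
\xi_3<\xi_2<\xi_1\le\xi_3+2\pi .
\]
Two multipliers must coincide at $\tau_*$, so $\xi_1(\tau_*)=\xi_3(\tau_*)+2\pi=:\xi_*$. The segment $i(0,\tau_*)$ therefore has mass one, and $\mathcal I=(0,\tau_*)$. It follows that $\gamma$ is harmonic, and so positive, on the connected set
\[
\mathcal G=\C\setminus\big((-\infty,0]\cup i[-\tau_*,\tau_*]\big).
\]
In particular, for $\tau>\tau_*$ exactly one multiplier is unimodular, and it is simple. Since $e^{i\xi_2}$ is simple at $\tau_*$, the function $\xi_2$ continues analytically to $[0,\infty)$, with $\xi_2'<0$.

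At $(\tau_*,\xi_*)$ the multiplier is double. Lemma~\ref{l:local} gives either two graphs with nonzero slopes, or a single graph with a nondegenerate critical point. The first case would make $\gamma$ vanish slightly above $i\tau_*$, so the second one occurs. Thus $\xi_1$ and $\xi_3+2\pi$ are the two inverse branches of an analytic function $\tau_{\rm p}:[0,2\pi]\to[0,\tau_*]$, and
\begin{equation}\label{tip}
\tau_{\rm p}'(\xi_*)=0,\qquad\tau_{\rm p}''(\xi_*)<0 .
\end{equation}
We have now found all real zeros of $P(i\tau,e^{i\xi})$ with $\tau>0$, and $m=1$ at each of them. Those with $\tau<0$ follow by conjugation.

\subsection{Curvature}

On $\mathcal G$ let $G=2\partial_\lambda\gamma$. This is the logarithmic derivative of the multiplier of largest modulus. By \eqref{growth}, $\gamma$ has order less than one. The Hadamard representation of subharmonic functions \cite[Chapter~4]{HaK} then gives
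\begin{equation}\label{G}
G(\lambda)=\int\frac{\dd\nu(\zeta)}{\lambda-\zeta}=\int_0^\infty\frac{\dd\nu_-(s)}{\lambda+s}+G_0(\lambda).
\end{equation}
Here $\nu_-$ is the reflection of $\nu|_{(-\infty,0)}$. The term $G_0$, which comes from $i[-\tau_*,\tau_*]$, is analytic off this segment, is odd, is real on $\R\setminus\{0\}$ and tends to zero at infinity.

Set $G_j(\lambda)=\xi_j'(-i\lambda)$. These functions are analytic near $i[0,\tau_*)$ and real on it. Near this segment, by \eqref{CR} and since the moduli are distinct in each quadrant, $G=G_1$ in the first quadrant and $G=G_3$ in the second one.

We first treat the line. On $\cQ$ one has $\log|\mu_2|=\gamma(-\lambda)-\gamma(\lambda)$, so $G_2$ continues to $\cQ$ as
\begin{equation}\label{G2}
G_2(\lambda)=-G(\lambda)-G(-\lambda)=-2\int_0^\infty\frac{s\dd\nu_-(s)}{s^2-\lambda^2}.
\end{equation}
By analytic continuation,
\begin{equation}\label{line}
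\xi_2'(\tau)=-2\int_0^\infty\frac{s\dd\nu_-(s)}{s^2+\tau^2},\qquad\tau>0 .
\end{equation}
Hence $\xi_2''>0$ on $(0,\infty)$. Moreover $\xi_2\to-\infty$, since $\nu_-$ has infinite mass.

The loop is handled by the following lemma.

\begin{lemma}\label{l:max}
One has $\Im G<0$ on $\mathcal G_+=\{\Im\lambda>0\}\setminus i(0,\tau_*]$.
\end{lemma}

\begin{proof}
Since $G$ is nonconstant, it suffices by the maximum principle to check that $\limsup\Im G\le0$ at every boundary point, including infinity. At infinity and on $\R\setminus\{0\}$ this follows from \eqref{G}. On $i[0,\tau_*)$ it holds because $G_1$ and $G_3$ are real there.

It remains to consider $i\tau_*$. By \eqref{tip} we may write $\tau_*-\tau_{\rm p}(\xi)=\kappa^2$, with $\xi=\Xi(\kappa)$ real analytic and $\Xi'(0)<0$. In $\mathcal G_+$ near $i\tau_*$, take $\kappa=\sqrt{\tau_*+i\lambda}$ with $\Im\kappa>0$. On the right side of the slit $\kappa>0$, so $\Xi(\kappa)=\xi_1$ there. By analytic continuation,
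\[
G=-\frac{\Xi'(\kappa)}{2\kappa}=\frac{|\Xi'(0)|}{2\kappa}-\frac{\Xi''(0)}2+O(\kappa).
\]
The first term has negative imaginary part and the second one is real.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:convex}]
For $0<\tau<\tau_*$ we have $\Im G_j(i\tau+\varepsilon)=-\varepsilon\,\xi_j''(\tau)+O(\varepsilon^2)$. Lemma~\ref{l:max} and Hopf's lemma, applied on both sides of the slit, give $\xi_1''>0>\xi_3''$. Since $\xi_1'>0>\xi_3'$, these signs and \eqref{tip} show that $\tau_{\rm p}''<0$ on $(0,2\pi)$.

A zero $(\tau,\xi)$ corresponds to the eigenvalue $-i\tau$ of $L_\xi$. We therefore set $\omp=-\tau_{\rm p}$ and let $\ome$ be the inverse of $-\xi_2$. Claims (1) and (2) follow. The multiplicity at the origin was found in Section~\ref{s:prep}, and the order of the slopes follows from $\xi_1'(0)>0>\xi_2'(0)\ge\xi_3'(0)$.

To study higher derivatives at the origin, observe that if an analytic germ vanishes to order at least three, then neither its real part nor its imaginary part keeps a strict sign on a quadrant. By Lemma~\ref{l:max} and \eqref{G2}, each $\Im(G_j-G_j(0))$ is negative on a quadrant near $0$. So $\xi_j''(0)$ and $\xi_j'''(0)$ do not both vanish.

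The symmetry $\xi(\tau)\mapsto-\xi(-\tau)$ permutes the three germs and preserves slopes. A germ whose slope differs from the others is therefore odd, and its third derivative at $0$ is nonzero. Suppose finally that $\xi_2'(0)=\xi_3'(0)$. Near $0$ we have $\delta=-\Im(\xi_2-\xi_3)(-i\lambda)$. By \eqref{delta} and the same observation, $\xi_2-\xi_3$ vanishes to order exactly two. These two germs cannot both be odd, so they are exchanged by the symmetry:
\begin{equation}\label{degenerate}
\xi_3(\tau)=-\xi_2(-\tau),\qquad\xi_2''(0)\ne0 .
\end{equation}
Passing to inverse functions proves (3).
\end{proof}

\section{Stability estimates}\label{s:estimates}

We prove Theorem~\ref{th:decay}. Theorem~\ref{th:convex} gives (i)$\Rightarrow$(ii), the implication (ii)$\Rightarrow$(iii) is \cite[Theorem~1.2]{ARS}, and (iii)$\Rightarrow$(iv) is obvious. The remaining claims follow from the next proposition.

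\begin{proposition}\label{p:lower}
The following holds as $|t|\to\infty$.
\begin{enumerate}
\item If the wave is spectrally unstable, then $D(t)\to\infty$.
\item If it is spectrally stable, then $\liminf|t|^{1/3}D(t)>0$.
\item If it is spectrally stable and two slopes coincide, then $\liminf D(t)>0$.
\end{enumerate}
\end{proposition}

\subsection{Wave packets}

We may use complex-valued data, since this changes $D$ by at most a constant factor. If $\Phi,\Psi\in\cS$ and $\Psi'=\uU'\Phi$, an integration by parts gives
\begin{equation}\label{dual}
\Big|\int_\R\Phi W\Big|\le\big(\|\Phi\|_{L^1}+\|\Psi\|_{L^1}\big)\,N_{L^\infty}(W).
\end{equation}
The same bound holds with $\bar\Phi$ on the left. We take $\Phi=\int\beta(\xi)\,u(\xi,\cdot)\dd\xi$, where $u(\xi,\cdot)$ is a smooth family of solutions of \eqref{ode} with parameter $\lambda(\xi)\ne0$ and multiplier $e^{i\xi}$. By \eqref{wr} we may then take
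\[
\Psi=\int\beta(\xi)\,\frac{w(\xi,\cdot)}{\lambda(\xi)}\dd\xi,\qquad w=\uU'u''-\uU''u' .
\]
Norms are estimated as follows. Let $b(\xi,x)$ be smooth and periodic in $x$. Let $\beta$ be supported in a bounded region, on an interval of length $O(\varepsilon)$, with $\beta^{(n)}=O(\varepsilon^{-n})$ for $n\le2$. Two integrations by parts give
\begin{equation}\label{packet}
\int\beta(\xi)\,e^{i\xi(x-x_0)}\,b(\xi,x)\dd\xi=O\Big(\frac{\varepsilon}{(1+\varepsilon|x-x_0|)^{2}}\Big),
\end{equation}
and likewise for the $x$-derivative. For $\varepsilon\le1$ such functions are bounded in $L^1\cap H^1$.

\begin{proof}[Proof of Proposition~\ref{p:lower}(1)]
By \eqref{sym} the spectrum meets both open half-planes. Using Puiseux expansions we find an interval of $\xi$ carrying an analytic root $\lambda(\xi)$ and a nonzero analytic family $u(\xi,\cdot)$, such that $\Re\lambda$ has the sign of $t$ and $|\Re\lambda|\ge c_0>0$. Let $\chi$ be a cut-off function supported in this interval, and $\Phi_t=\int\chi\, e^{-\lambda t}u\dd\xi$. Since $\Phi_t$ solves the transposed evolution equation,
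\[
\int_\R\Phi_t\,S(t)\bar\Phi_0=\|\Phi_0\|_{L^2}^2>0 .
\]
On the other hand $\|\Phi_t\|_{L^1}+\|\Psi_t\|_{L^1}\le C(1+t^2)e^{-c_0|t|}$. We conclude with \eqref{dual}.
\end{proof}

\subsection{Small-eigenvalue expansions}

For $X\in\C^3$ let $u(\lambda;X)$ solve \eqref{ode} with $Y(0)=(X_1,\lambda X_2,X_3)$. Then $u(0;X)$ is a combination of $1$ and $\uU$. In particular the associated $w/\lambda$ is analytic in $(\lambda,X)$.

Let $\widehat M(\lambda)$ be the monodromy in the coordinates $X$. We claim that $\widehat M=I+O(\lambda)$. For the first and third rows this holds because $u(0;X)$ is periodic. For the second row, \eqref{wr} gives
\[
-\uU''(0)\,\frac{u'(1)-u'(0)}\lambda=\int_0^1\uU'u=O(\lambda).
\]
By \eqref{sym}, $\widehat M(-\lambda)=\widehat M(\lambda)^{-1}$. Hence, near zero,
\[
\widehat M(\lambda)=\exp\big(\lambda A(\lambda^2)\big)
\]
with $A$ analytic and real on the real axis. For $\lambda=i\tau$ one has
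\[
J(u)=\tau\widehat J(X),\qquad\widehat J(X)=|X_1|^2+2\Re(X_3\bar X_2).
\]
So $A(-\tau^2)$ is symmetric for the nondegenerate form $\widehat J$.

If the wave is spectrally stable, the eigenvalues of $A(-\tau^2)$ are the analytic functions $\xi_j(\tau)/\tau$, which are distinct for small $\tau\ne0$. We choose corresponding real analytic eigenvectors $X^j(\tau)$. After division by a power of $\tau$ we may assume that $X^j(0)\ne0$.

\subsection{Lower bounds}

Below, $\chi\in C_c^\infty((1,2))$ is real and nonzero.

\begin{proof}[Proof of Proposition~\ref{p:lower}(2)]
Let $\tau(\xi)=v\xi+O(\xi^3)$ be the inverse of $\xi_1$, and let $u=u(i\tau;X^1(\tau))$. With $\varepsilon=|t|^{-1/3}$, set
\[
W=\int\chi(\xi/\varepsilon)\,\frac{u'}\tau\dd\xi,\qquad\Phi=\int\chi(\xi/\varepsilon)\,e^{-i\tau t}\,u\dd\xi .
\]
We have $u'=e^{i\xi x}(c_1\uU'+\xi\,b(\xi,x))$, with $b$ smooth and periodic in $x$. The first term contributes $\psi\uU'$ to $W$, and $\psi'$ has the smooth amplitude $ic_1\xi/\tau$. So \eqref{packet} gives $N_{L^1\cap H^1}(W)=O(1)$. With $x_0=vt$ it also gives $\|\Phi\|_{L^1}+\|\Psi\|_{L^1}=O(1)$. By Parseval's identity for the Bloch transform and \eqref{krein},
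\[
\int_\R\bar\Phi\,S(t)W=2\pi i\int\chi(\xi/\varepsilon)^2\,\frac{\widehat J(X^1(\tau(\xi)))}{\tau'(\xi)}\dd\xi .
\]
The eigenvalue $\xi_1'(0)$ of $A(0)$ is simple, so $\widehat J(X^1(0))\ne0$. The modulus of the last integral is thus at least a constant multiple of $\varepsilon$, and \eqref{dual} gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:lower}(3)]
By \eqref{degenerate} the inverses of $\xi_2$ and $\xi_3$ are
\[
\tau_\pm(\xi)=v\xi\pm d\,\xi^2+O(\xi^3),\qquad vd\ne0,
\]
and we may take $X^2(\tau)=X(\tau)$ and $X^3(\tau)=X(-\tau)$. These two vectors are $\widehat J$-orthogonal for $\tau\ne0$, so $\widehat J(X(0))=0$. Differentiating the eigenvalue relation gives
\[
\big(A(0)-\xi_2'(0)\big)X'(0)=\tfrac12\xi_2''(0)\,X(0)\ne0 .
\]
Thus $X(0)$ and $X'(0)$ span a generalized eigenspace of $A(0)$. The form $\widehat J$ is nondegenerate on it, so $\widehat J(X(\tau))$ has a simple zero at $\tau=0$.

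Set $u_\pm=u(i\tau_\pm;X(\pm\tau_\pm))$. By \eqref{krein} and \eqref{bracket}, for some $c_2\ne0$ and all small $\xi\neq0$,
\[
\frac1{\tau_\pm}\int_0^1\bar u_\pm u_\pm'=\pm ic_2\,\xi+O(\xi^2),\qquad\int_0^1\bar u_\pm u_\mp'=0 .
\]
The parameters defining $u_+$ and $u_-$ agree at $\xi=0$. So $(u_+-u_-)/\xi$ and $(w_+/\tau_+-w_-/\tau_-)/\xi$ are analytic there. Since $\tau_+-\tau_-=O(\xi^2)$, the first of these functions is, at $\xi=0$, a combination of $1$ and $\uU$. Also $1/\tau_+-1/\tau_-$ is analytic. Therefore
\[
\frac{u_+'}{\tau_+}-\frac{u_-'}{\tau_-}=e^{i\xi x}\big(c_3\uU'+\xi\,b(\xi,x)\big),
\]
with $b$ smooth and periodic in $x$. With $\varepsilon=|t|^{-1/2}$, set
\[
W=\int\frac{\chi(\xi/\varepsilon)}\xi\Big(\frac{u_+'}{\tau_+}-\frac{u_-'}{\tau_-}\Big)\dd\xi,\qquad
\Phi=\int\frac{\chi(\xi/\varepsilon)}\xi\,e^{-iv\xi t}\,(u_+-u_-)\dd\xi .
\]
As before, $N_{L^1\cap H^1}(W)$, $\|\Phi\|_{L^1}$ and $\|\Psi\|_{L^1}$ are bounded. Now
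\begin{align*}
\int_\R\bar\Phi\,S(t)W&=2\pi\int\frac{\chi(\xi/\varepsilon)^2}{\xi^2}\Big(ic_2\xi\,\big(e^{-id\xi^2t}-e^{id\xi^2t}\big)+O(\varepsilon^2)\Big)\dd\xi\\
&=4\pi c_2\operatorname{sgn}(t)\int\chi(\zeta)^2\,\frac{\sin(d\,\zeta^2)}\zeta\dd\zeta+O(\varepsilon).
\end{align*}
We choose $\chi$ so that the last integral is nonzero and conclude with \eqref{dual}.
\end{proof}

\section{Finite-gap backgrounds}\label{s:gap}

The proof of Theorem~\ref{th:gap} is independent of the previous sections. Set $q=-U/6$, so that the linearized equation is $W_t=6(qW)_x-W_{xxx}$. All derivatives of $q$ are bounded. By weighted energy estimates this equation and its transpose are well posed in $\cS$, hence in $\cS'$ by duality. We may assume that the data are real.

\subsection{Baker--Akhiezer functions}

Let $R(E)=\prod_j(E-E_j)$. Let $y(E)$ be the square root of $R$ on $\Im E\ge0$ that is equivalent to $k^{2g+1}$ at infinity, where $k=\sqrt E$. On $\Sigma$ we use as local parameter $y$ near the edges $E_j$, $1/k$ near infinity, and $E$ elsewhere. We say that $A(E,t,x)$ is an \emph{amplitude of order $n$} if $(1+E^2)^{-n/4}A$ is bounded with all its derivatives in $x$ and in the local parameter, uniformly in $(t,x)$.

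Let $\varphi(E,t,x)$ be the Baker--Akhiezer function normalized at $(t,x)=(0,0)$, multiplied by $F(E,0,0)^{1/2}$. This factor removes any pole at an edge. Set $Z=\varphi^2$. We use the following standard facts; see \cite[Chapter~1]{GH} or \cite[Section~3]{MT}. The bounds in (c) are read off the theta-function formula for $\varphi$.

\begin{enumerate}
\item[(a)] One has $-\varphi_{xx}+q\varphi=E\varphi$ and $Z_t=6qZ_x-Z_{xxx}$. At an edge, $Z(E_j,\cdot,\cdot)=\pm F(E_j,\cdot,\cdot)$.
\item[(b)] Fix $t$ and $x>x'$. The function
\[
\Gamma(E)=\frac{F(E,t,x)F(E,t,x')}{R(E)}\exp\Big(2i\int_{x'}^x\frac{y(E)}{F(E,t,s)}\dd s\Big),\qquad\Im E>0,
\]
is $-4$ times the square of the Green function of $-\partial_x^2+q$. Its boundary values are real on $\R\setminus\Sigma$, and equal $Z(E,t,x)\overline{Z(E,t,x')}/R(E)$ on $\Sigma$.
\item[(c)] On $\Sigma$ one has $\varphi=e^{i(xp+t\Omega)}A$, with $A$ an amplitude of order $g$ and $p,\Omega$ real functions of $E$ such that
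\[
\dd p=\frac{Q_1(E)}{2y}\dd E,\qquad\dd\Omega=\frac{12\,Q_2(E)}{2y}\dd E .
\]
The real polynomials $Q_1$ and $Q_2$ are monic, of degrees $g$ and $g+1$. Their integrals against $|R|^{-1/2}\dd E$ vanish over each of the $g$ bounded gaps.
\end{enumerate}

\begin{lemma}\label{l:phase}
The function $p$ is a coordinate on each band, smoothly equivalent to $y$ at the edges. As a function of $p$, $\Omega$ satisfies $\Omega''\ne0$ inside the bands, $\Omega'''\ne0$ at the edges, and $\Omega'''\to24$ at infinity.
\end{lemma}

\begin{proof}
The polynomial $Q_1$ has a root in each open gap, hence none in $\Sigma$. This gives the first claim. For real $v$, the polynomial $12Q_2-vQ_1$ also has a root in each open gap. So it has at most one root in $\Sigma$, counted with multiplicity. Hence $\Omega'=12Q_2/Q_1$ has a nonzero derivative with respect to $E$ on $\Sigma$. Finally $\dd E/\dd p=2y/Q_1$ vanishes only at the edges, where it has simple zeros, and $E$ is a Laurent series in $p$ at infinity with leading term $p^2$.
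\end{proof}

\subsection{Kernel representation}

Near $E_j$ one has
\[
\Gamma(E)=\frac{c_j}{E-E_j}+O(|E-E_j|^{-1/2}),\qquad c_j=\frac{F(E_j,t,x)F(E_j,t,x')}{R'(E_j)} .
\]
The $c_j$ are the residues of a rational function equivalent to $1/E$ at infinity, so $\sum_jc_j=1$. For large $E$ we have $\Gamma=O(|E|^{-1}e^{-2(x-x')\Im k})$. We integrate $\Gamma$ along the boundary of a large upper half-disc indented at the $E_j$, and take imaginary parts. With antisymmetry in $(x,x')$, this gives
\begin{equation}\label{complete}
\int_\Sigma\Im\big(Z(E,t,x)\overline{Z(E,t,x')}\big)\frac{\dd E}{R(E)}=\pi\operatorname{sgn}(x-x').
\end{equation}
The truncations of this integral at large $E$ are $O(1+|x-x'|)$. Indeed, near an edge the imaginary part is $O((1+|x-x'|)|y|)$. At infinity the integrand is $2k^{-1}\sin(2k(x-x'))\dd k$, up to an error $O((1+|x-x'|)k^{-2})\dd k$.

Let $W$ be a solution with values in $\cS$. By (a), the quantity
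\[
\widehat W(E)=\int_\R\overline{Z(E,t,x)}\,W(t,x)\dd x
\]
does not depend on $t$. It is real at the edges, and it decays rapidly at infinity by (c). Integrating \eqref{complete} against $W(t,x')$ and differentiating in $x$, we obtain
\begin{equation}\label{repr}
W(t,x)=\frac1{2\pi}\int_\Sigma\Im\big(Z_x(E,t,x)\,\widehat W(E)\big)\frac{\dd E}{R(E)} .
\end{equation}

Changing signs if necessary, we may assume that $T_j=Z_x(E_j,\cdot,\cdot)$. With $\varphi_j=\varphi(E_j,\cdot,\cdot)$, set
\[
B_j=\tfrac12\varphi_j^2\varphi^2+\frac{(\varphi_j\varphi_x-\varphi_{j,x}\varphi)^2}{2(E-E_j)} .
\]
By (a), $\partial_xB_j=T_jZ$. The Wronskian in the numerator vanishes at $E_j$, where $E-E_j$ is of order $y^2$. So at $t=0$ the function $B_j$, like $Z$, is $e^{2ixp}$ times an amplitude of order $2g$. If $W_0=V_0+\sum_j\psi_j^0\,T_j(0,\cdot)$, with $V_0,\psi_j^0\in C_c^\infty$, then
\begin{equation}\label{data}
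\widehat W(E)=\int_\R\Big(\overline{Z(E,0,x')}\,V_0(x')-\sum_j\overline{B_j(E,0,x')}\,(\psi_j^0)'(x')\Big)\dd x' .
\end{equation}

\subsection{Asymptotic stability}

\begin{proof}[Proof of Theorem~\ref{th:gap}]
Consider first data as in \eqref{data}. Let $\chi_j(E)$ be a cut-off function equal to one near $E_j$ and supported close to it. Set
\[
\Theta_j=\exp\big(2i\,x\,(p-p(E_j))+2i\,t\,(\Omega-\Omega(E_j))\big).
\]
By (c), on the support of $\chi_j$ we have $Z_x=\Theta_j\,(T_j+y\,b_j)$, where $b_j$ is an amplitude. Define
\[
\psi_j(t,x)=\frac1{2\pi}\int_\Sigma\chi_j\,\Im\big(\Theta_j\widehat W\big)\frac{\dd E}{R(E)},\qquad V=W-\sum_j\psi_jT_j .
\]
The integral converges because $\widehat W(E_j)$ is real. Near $E_j$ the measure is $\dd E/R=2\dd y/(yR'(E))$. In $\partial_x\psi_j$ its singularity is cancelled by the factor $p-p(E_j)$, and in $V$ it is cancelled by the factor $y$ in front of $b_j$.

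Now insert \eqref{data} into these expressions and into \eqref{repr}, truncated at large $E$. We find that $V$ and the $\partial_x\psi_j$ are obtained by integrating $V_0$ and the $(\psi_l^0)'$ against finite sums of kernels
\[
\Im\int e^{2i((x-x')p+t\Omega(p))}\,\alpha(p,t,x,x')\dd p .
\]
Each $\alpha$ is bounded and has bounded variation in $p$, uniformly in $(t,x,x')$ and in the truncation. At infinity this holds because $Z_x$, the factors in \eqref{data} and $R^{-1}\dd E/\dd p$ have orders $2g+1$, $2g$ and $-4g-1$.

By Lemma~\ref{l:phase}, $\Sigma$ splits into finitely many intervals of two kinds: intervals on which $|\Omega'''|$ is bounded below, and bounded intervals on which $|\Omega''|$ is bounded below. The van der Corput lemma \cite[Chapter~VIII]{St} bounds their contributions by $C|t|^{-1/3}$ and by $C\min(1,|t|^{-1/2})$, respectively. Hence
\[
\|V(t)\|_{L^\infty}+\sum_j\|\partial_x\psi_j(t)\|_{L^\infty}\le C|t|^{-1/3}\Big(\|V_0\|_{L^1}+\sum_j\|(\psi_j^0)'\|_{L^1}\Big).
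\]

Consider now general data. Since the $T_j$ are solutions, we may subtract constants and assume that $\psi_j^0(0)=0$. Then $\|\psi_j^0\|_{L^\infty}\le\|(\psi_j^0)'\|_{L^1}$. Truncation and mollification give data of the previous type that converge to $W_0$ in $\cS'$, with right-hand sides larger by at most a fixed factor. It remains to note that $N^t_{L^\infty}$ is sequentially lower semicontinuous on $\cS'$. To see this, subtract from the phases their values at $x=0$, extract weak-$*$ limits of $V$ and of the $\psi_j'$, and use that the span of the $T_j(t,\cdot)$ is finite-dimensional.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Cnoidal waves are the finite-gap solutions with $g=1$. For them, $N_X^t$ is equivalent to $N_X$ in the frame of the wave. Theorem~\ref{th:gap} therefore gives property (iv) of Theorem~\ref{th:decay}, and (ii) follows. Alternatively, (i) follows from the spectral stability proved in \cite{BD} and the strict hyperbolicity of the Whitham system \cite{Le,BNR}.
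\end{proof}

\end{document}
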